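\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,xspace}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\PARK}{\textsc{Park}\xspace}
\newcommand{\CREEP}{\textsc{Creep}\xspace}

\begin{document}

\title{Forwarding Packets with Small Buffers in Any Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the buffer space needed to forward packets without loss in the adversarial queueing model. Packets arrive online with prescribed routes of length at most $D$, and the demand for each edge has rate at most $\rho$ and burstiness at most $\sigma$.

In 2019, Miller, Patt-Shamir, and Rosenbaum established a tradeoff between rate and buffer size on the line, using a centralized algorithm. They left open the extension to general topologies and the existence of a decentralized algorithm.

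We determine the tradeoff for general networks. For every fixed rate with $1/(k+1)<\rho<1/k$, the optimal worst-case buffer size is $\Theta(D^{1/k}+\sigma)$, regardless of the size of the network. Moreover, for all $b$ between a constant multiple of $\sigma$ and $D$, the highest rate that buffers of size $b$ support in every network is $\Theta(\log b/\log D)$. In particular, for constant burstiness, constant buffers support rate $\Omega(1/\log D)$, which is new even on the line.

We also give decentralized algorithms for every fixed $\rho<1/k$. They attain the bound $O(D^{1/k}+\sigma)$ on the line, and attain it up to polylogarithmic factors in every network.
\end{abstract}

\section{Introduction}

A router has to store the packets that it cannot forward at once. Even when no link is overloaded, packets injected at different times and places can reach a link together. Faster links make this less of a problem, and we ask how much memory a given surplus of bandwidth can save.

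We use the adversarial queueing model of Borodin et al.~\cite{BKRSW}. An adversary injects packets into a directed graph, each with a route of at most $D$ edges. Every edge has a buffer and can forward one packet per step. Among the packets injected in any $n$ consecutive steps, at most $\rho n+\sigma$ use any one edge. An online algorithm has to deliver all packets, and its cost is the largest number of packets ever held in one buffer. Packets waiting at their sources count towards this cost.

Our starting point is the work of Miller, Patt-Shamir, and Rosenbaum~\cite{MPR}. For a line with $n$ nodes and $\rho\le 1/k$, they gave a centralized algorithm with buffers of size $kn^{1/k}+\sigma+1$. They also proved a lower bound of $\Omega(n^{1/k}/k)$ for fixed $\rho>1/(k+1)$. They posed two open problems: to treat general topologies, with unions of trees as an important case, and to find a decentralized algorithm for multiple destinations. Their algorithm partitions the line into nested intervals and sends packets to common intermediate destinations. Arbitrary routes offer no such structure.

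\paragraph*{Contributions}

Our main result is that, at any fixed rate that is not the reciprocal of an integer, general networks need asymptotically no more space than the line. The algorithms in the first two items below are deterministic, online, and centralized.

\begin{itemize}
\item For $\rho\le(1-\eps)/k$, the algorithm \PARK uses buffers of size $O_\eps(kD^{1/k}+\sigma)$ in every network, and delivers each packet within $O_\eps(k(D+\sigma))$ steps (Theorem~\ref{thm:park}). For fixed $\rho$ with $1/(k+1)<\rho<1/k$, the optimal buffer size is therefore $\Theta(D^{1/k}+\sigma)$.

\item The factor $k$ keeps this bound, like that of~\cite{MPR}, from ever becoming sublogarithmic. A second algorithm, \CREEP, covers small buffers as well. It supports rate $\Omega(\log b/\log D)$ with buffers of size $b$, down to $b=O(\sigma)$, and this rate is optimal up to a constant factor (Theorem~\ref{thm:creep}).

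\item \PARK can be decentralized, given a common clock. On the line, this needs neither randomness nor control messages, and the bound is unchanged (Theorem~\ref{thm:line}). In general networks, it costs a polylogarithmic factor and requires either control messages between neighbors or a small probability of loss (Theorem~\ref{thm:local}).
\end{itemize}

The idea behind both algorithms is that time and distance can be traded for each other. A packet that has waited for a long time belongs to a large batch, and a large batch can be moved far without wasting bandwidth. A packet that may move far has many buffers to choose from, so it can be stored for an even longer time.

At the rates $\rho=1/k$ themselves, our bounds do not determine the optimal exponent. We return to this in Section~\ref{sec:open}.

\paragraph*{Related work}

For trees with a single destination, Miller and Patt-Shamir~\cite{MP} showed that a centralized algorithm needs only $O(1+\sigma)$ space. Dobrev et al.~\cite{DLNO} and Patt-Shamir and Rosenbaum~\cite{PR} obtained tight logarithmic bounds for local algorithms, and Rosenbaum~\cite{Ros} extended the upper bound to a more permissive adversary. A linear lower bound for multiple destinations at rates above $1/2$ appears in~\cite{PR}. From~\cite{MPR}, we take the idea of sharing time among $k$ levels, as well as the moving-front argument for the lower bound.

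For general networks, Andrews et al.~\cite{AAFLLK} gave a randomized protocol whose delays are polynomial in $D$ and the logarithm of the network size, and Andrews, Fern\'andez, Goel, and Zhang~\cite{AFGZ} gave a deterministic distributed protocol with polynomial delays. Collecting packets into batches and scheduling each batch as a static instance is a standard method in this area; see also~\cite{BFU,SV}. The buffer bounds that follow from~\cite{AAFLLK,AFGZ} are at least linear in $D$. We know of no earlier sublinear bound for general networks at any constant rate.

Leighton, Maggs, and Rao~\cite{LMR} proved that a static instance with congestion $C$ has a schedule of length $O(C+D)$ with constant queues, and Rothvo\ss~\cite{Rot} simplified the proof. Andrews et al.~\cite{AFHLZ} obtained constant queues for fixed sessions at utilization $1-\eps$. These queue bounds exclude storage at the sources, which is the main difficulty here. We need a variant of the theorem of~\cite{LMR} with leading term $(1+\eps)C$, and we prove it by their method of repeatedly applying the Lov\'asz Local Lemma.

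\section{Preliminaries}

The network is a finite directed graph. A \emph{route} is a walk with between $1$ and $D$ edges, none of them repeated. In each step $t=0,1,\dots$, the new packets are first placed in the buffers of their first edges. Then each edge may forward one packet from its buffer. That packet is delivered if its route ends there, and otherwise it joins the buffer of its next edge. Buffer contents are counted after the injections and before the forwarding. An edge may be idle while its buffer is nonempty.

The \emph{congestion} of a set of packets is the largest number of them whose routes contain a common edge. An input is \emph{$(\rho,\sigma)$-bounded} if the packets injected in any $n$ consecutive steps have congestion at most $\rho n+\sigma$. Throughout, $0<\rho\le1$, $\sigma$ is a positive integer, and inputs are $(\rho,\sigma)$-bounded. Algorithms know $\rho$, $\sigma$, and $D$, and their computation time is not restricted. The notation $O_\eps$ hides factors that depend only on $\eps$.

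We use two standard tools; see~\cite{AS}. The first is the Chernoff bound. If $X$ is a sum of independent $0/1$ variables and $\mathbb E X\le m$, then
\begin{equation}\label{eq:chernoff}
\Pr[X\ge m+a]\le\exp\left(-\frac{a^2}{2m+a}\right)\quad\text{for } a>0.
\end{equation}
The second is the Local Lemma. Consider finitely many events, each determined by a subset of a family of independent variables. Suppose that each event has probability at most $q$ and shares variables with at most $\Delta$ events, itself included. If $3q\Delta\le1$, then some outcome avoids all the events.

The following lemma is our means of distributing packets over buffers.

\begin{lemma}\label{lem:spread}
Suppose that each packet in a finite set has a list of $s$ edges, and that no edge is on more than $C$ lists. Then each packet can be assigned an edge from its list so that no edge receives more than $\lceil C/s\rceil$ packets.
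\end{lemma}
\begin{proof}
Any $n$ lists contain at least $ns/C$ distinct edges. Make $\lceil C/s\rceil$ copies of each edge and apply Hall's theorem.
\end{proof}

\section{General lower bound}

We present the lower bound first, since it explains why the thresholds lie at the reciprocals of integers. It is a version of the argument in~\cite{MPR} that avoids the loss of a factor $k$. This matters when the buffers are small.

Consider first $k=1$. Mark one edge of a line as the \emph{front}, and move the mark one edge upstream every $m$ steps. The adversary injects packets that use only the front, and packets that use the $m+1$ edges before it. These routes are disjoint, so both kinds can be injected at rate $\rho$. However, the front moves onto the route of a long packet before that packet can finish. Thus, packets accumulate behind the front at rate $2\rho$, and with buffers of size $b$ they get past it at rate at most $1+b/m$. The general construction uses $k+1$ route lengths.

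\begin{theorem}\label{thm:lower}
Let $k,m\ge1$ be integers with $(m+1)^k\le D$, and let $b<m((k+1)\rho-1)$. There is a $(\rho,1)$-bounded input on a line that cannot be handled with buffers of size $b$, even offline.
\end{theorem}
\begin{proof}
Let $a_j=\sum_{i=0}^{j-1}(m+1)^i$, so that $a_0=0$ and $a_{j+1}-a_j=(m+1)^j=ma_j+1$. For a large integer $n$, take a line whose edges are numbered $-n-a_{k+1},\dots,0$ in the direction of travel. The front in step $t$ is the edge $\phi(t)=-\lfloor t/m\rfloor$.

In each step $t<mn$ with $\lfloor\rho(t+1)\rfloor>\lfloor\rho t\rfloor$, inject one packet of each type $j=0,\dots,k$, with route
\[
\phi(t)-a_{j+1}+1,\ \dots,\ \phi(t)-a_j.
\]
These $k+1$ routes are disjoint and have length at most $D$. Hence, the input is $(\rho,1)$-bounded.

Suppose that a schedule uses buffers of size $b$. Call a packet \emph{behind} in step $t$ if it is in the buffer of an edge numbered at most $\phi(t)$. Every packet is behind when it is injected. A packet of type $j$ injected in step $t$ crosses its last edge in a step $t'\ge t+ma_j$, and then $\phi(t')\le\phi(t)-a_j$. If it is still behind in step $t'$, its last edge is therefore the front.

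It follows that a packet that is behind in step $t$ but not in step $t+1$ either crosses $\phi(t)$ in step $t$, or is left in the buffer of $\phi(t)$ when the front moves. Up to step $mn$, the first happens to at most $mn$ packets and the second to at most $bn$. The packets still behind in step $mn$ occupy at most $a_{k+1}$ buffers. Thus,
\[
(k+1)\lfloor\rho mn\rfloor\le mn+bn+ba_{k+1}.
\]
For sufficiently large $n$, this contradicts the assumption on $b$.
\end{proof}

The bounds in~\cite{MPR} are also stated in terms of the number of destinations. That parameter is of no help in general networks, since we can extend every route above by one edge to a common sink.

\section{The Algorithm \PARK}

As a warm-up, let $\sigma=1$ and fix $\rho<1/2$. To deliver a batch of packets efficiently, we would like to collect it for $\Theta(D)$ steps, but the sources cannot store that many packets. Instead, we collect small batches for $\Theta(\sqrt D)$ steps each. Lemma~\ref{lem:spread} assigns each packet of a small batch to one of its next $\sqrt D$ edges, with $O(1)$ packets per edge. We move the packets there using half of the bandwidth. After $\sqrt D$ small batches, we have collected a large batch with only $O(\sqrt D)$ packets per buffer, and we deliver it using the other half of the bandwidth.

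To make this work for all $\rho<1/2$, we need static schedules that waste almost no bandwidth.

\subsection{Scheduling a single batch}

Fix a finite set of packets. The \emph{hop} $(p,i)$ is the crossing of the $i$th edge of the route of $p$. A \emph{timetable} gives each hop a real time $x(p,i)\ge0$. A \emph{$T$-window} is an interval $[nT,(n+1)T)$ with $n$ an integer. A timetable is \emph{$(T,\lambda)$-smooth} if every edge has at most $\lambda T$ hops in every $T$-window.

\begin{lemma}\label{lem:smooth}
Let $T$ be a sufficiently large integer and let $\lambda\le1$. Every $(2T,\lambda)$-smooth timetable can be made $(T,\lambda+2T^{-1/3})$-smooth by postponing each hop by at most $T^5$, in such a way that the postponements of consecutive hops of a packet differ by at most $1/T$.
\end{lemma}
\begin{proof}
Take independent fair bits $\xi(p,n)$, and postpone the hop $(p,i)$ by $S(p,i)/T$, where
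\[
S(p,i)=\sum_{n=i}^{i+T^6-1}\xi(p,n).
\]
Both conditions on the postponements hold. All the sums have the distribution of a single binomial variable $S$, whose point probabilities are unimodal and at most $T^{-3}$.

Fix an edge $e$ and an interval $[c,c+1/T)$. A hop at time $x$ is moved into this interval with probability $g(x)=\Pr[S=\lceil T(c-x)\rceil]$. The function $g$ has integral $1/T$, and each set $\{x:g(x)>y\}$ is an interval. By smoothness, an interval of length $\ell$ contains at most $\lambda(\ell+4T)$ hops of $e$. The expected number of hops of $e$ moved into $[c,c+1/T)$ is therefore
\[
\int_0^{T^{-3}}\bigl|\{\text{hops $(p,i)$ of $e$}:g(x(p,i))>y\}\bigr|\,dy\le\lambda\left(\frac1T+\frac4{T^2}\right).
\]
A $T$-window consists of $T^2$ such intervals, so it receives at most $\lambda T+4$ hops of $e$ in expectation. These hops belong to different packets and move independently. By~\eqref{eq:chernoff}, the window receives more than $\lambda T+2T^{2/3}\ge\lambda T+4+T^{2/3}$ of them with probability at most $\exp(-T^{1/3}/4)$.

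This bad event is determined by the bits of the $O(T^5)$ hops of $e$ that can reach the window. Each of these shares bits with $O(T^6)$ hops, and each hop can reach $O(T^4)$ windows. The Local Lemma thus applies with $\Delta=O(T^{15})$.
\end{proof}

\begin{lemma}\label{lem:static}
For every $\eps\in(0,1]$, there is an integer $K=K(\eps)$ such that the following holds for all $C,L\ge1$. Any set of packets with congestion at most $C$ and routes of length at most $L$ can be delivered in at most $(1+\eps)C+KL$ steps, with no buffer ever holding more than $K$ packets that have already moved.
\end{lemma}
\begin{proof}
Let $\lambda_0=1/(1+\eps/2)$. Choose a sufficiently large power of two $T_0$, depending only on $\eps$, with $\lambda_0+10T_0^{-1/3}\le1$. Let $Z=C+L$, and let $T_1$ be the least power of two that is at least $\max\{T_0,Z^{1/6}\}$.

Start with $x(p,i)=U_p+(T_0+1)(i-1)$, where the $U_p$ are independent and uniform in $[0,(1+\eps/2)C)$. An edge has at most $\lambda_0T_1$ hops in a given $T_1$-window in expectation. It has more than $\lambda_0T_1+T_1^{2/3}$ with probability at most $\exp(-T_1^{1/3}/3)$. This event involves at most $C$ packets. Each of them has at most $L$ hops, and each hop can lie in $O(C)$ windows. The Local Lemma applies with $\Delta=O(Z^3)=O(T_1^{18})$ and gives a $(T_1,\lambda_0+T_1^{-1/3})$-smooth timetable.

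Now apply Lemma~\ref{lem:smooth} with $T=T_1/2,T_1/4,\dots,T_0$. Since $2\sum_{i\ge0}2^{-i/3}<10$, the second smoothness parameter never exceeds $1$. The result is $(T_0,1)$-smooth. The gap between consecutive hops of a packet has changed by at most $2/T_0\le1$, so it lies in $[T_0,T_0+2]$.

Let each edge carry out the hops of each $T_0$-window in distinct steps of that window. Consecutive hops of a packet lie in different windows, so this is a valid schedule, and they are carried out at most $4T_0$ steps apart. All packets in a buffer that have already moved thus leave it within $4T_0$ steps, so there are at most $4T_0$ of them. The length of the schedule is at most
\[
(1+\eps/2)C+(T_0+1)L+T_1^5+T_0.
\]
The lemma follows because $T_1^5\le T_0^5+32Z^{5/6}\le\eps Z/2+O_\eps(1)$.
\end{proof}

\subsection{Upper bound for \PARK}

Let $k\ge1$ be an integer, let $0<\eps<1$, and suppose that $\rho\le(1-\eps)/k$. The algorithm has two integer parameters, $A\ge1/\eps$ and $\tau\ge1$. We use $\tau=1$ except in Theorem~\ref{thm:local}.

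Write $\langle x\rangle$ for the least power of two that is at least $x$. Define
\[
B=\langle\max\{2,D^{1/k}\}\rangle,\qquad
L_1=\langle\max\{B,\sigma/\tau\}\rangle,\qquad
L_{j+1}=\min\{BL_j,\langle D\rangle\},
\]
stopping at the first index $h$ with $L_h\ge D$. Then $B\le2D^{1/k}$ and $h\le k$, and each ratio $L_{j+1}/L_j$ is an integer between $2$ and $B$. For $1\le j\le h$, let
\[
w_j=A\tau L_j\qquad\text{and}\qquad o_j=w_1+\dots+w_{j-1}<w_j.
\]

Divide time into \emph{rounds} of $k$ steps, numbered from $0$. \emph{Lane $j$} consists of the $j$th step of every round. For $i\ge0$, the packets injected in the rounds $[iw_j,(i+1)w_j)$ form the $i$th \emph{$j$-batch}. Its congestion is at most
\begin{equation}\label{eq:batch}
\rho kw_j+\sigma\le(1-\eps)w_j+\tau L_j\le w_j.
\end{equation}

\PARK: For all $j\le h$ and $i\ge0$, \emph{serve} the $i$th $j$-batch in lane $j$ during the rounds
\[
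[(i+1)w_j+o_j,\ (i+2)w_j+o_j).
\]
A service delivers those packets of the batch that have at most $L_j$ edges left. Each other packet is either delivered or \emph{parked} in a buffer on its route, possibly its current one. It stays there until its next service.

We specify below how a service moves its packets. The services in one lane do not overlap. Every $(j+1)$-batch is a union of at most $B$ $j$-batches, and their services are over when its own begins, because $o_{j+1}=o_j+w_j$. Since $L_h\ge D$, the service of an $h$-batch delivers all its remaining packets.

Call a packet \emph{in transit} if it has moved in the current service and is not yet parked or delivered.

\begin{lemma}\label{lem:count}
Suppose that every service finishes in its allotted time, parks at most $Q$ packets in any buffer, and never has more than $Q'$ packets in transit in any buffer. Then \PARK uses buffers of size at most
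\[
2A(\tau B+2\sigma)+k(3BQ+Q'),
\]
and no packet stays in the network for more than $3kw_h=O(kA(\tau D+\sigma))$ steps.
\end{lemma}
\begin{proof}
Call a batch \emph{open} from its first injection round to the end of its service. Since $o_1=0$ and $o_j<w_j$, at most two $1$-batches and at most three $j$-batches are open at any time.

A buffer holds three kinds of packets. First, there are packets that have never moved or been parked. They belong to open $1$-batches, so by~\eqref{eq:batch} there are at most $2w_1\le2A(\tau B+2\sigma)$ of them. Second, for each $j<h$, there are packets that were parked in this buffer by the service of a $j$-batch and whose $(j+1)$-batch is open. They come from at most $3B$ services, so there are at most $3BQ$ of them. Third, each lane has at most $Q'$ packets in transit. This proves the space bound. The time bound holds because an $h$-batch is open for at most $3w_h$ rounds.
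\end{proof}

\begin{theorem}\label{thm:park}
For $\rho\le(1-\eps)/k$, \PARK uses buffers of size $O_\eps(kD^{1/k}+\sigma)$ in every network and delivers every packet within $O_\eps(k(D+\sigma))$ steps.
\end{theorem}
\begin{proof}
Let $\tau=1$, $K=K(\eps/2)$, and $A=\lceil2(K+2)/\eps\rceil$. To serve a $j$-batch, give each packet with more than $L_j$ edges left the list of its next $L_j$ edges. By~\eqref{eq:batch} and Lemma~\ref{lem:spread}, we can assign parking buffers from these lists with at most $w_j/L_j=A$ packets per buffer.

Every packet now has to cross at most $L_j$ edges to reach its parking buffer or its destination. We schedule these moves by Lemma~\ref{lem:static}. The number of steps of lane $j$ that they take is at most
\[
(1+\eps/2)\bigl((1-\eps)w_j+L_j\bigr)+KL_j\le(1-\eps/2)w_j+(K+2)L_j\le w_j.
\]
The whole batch is known when its service begins, so the algorithm is online. Apply Lemma~\ref{lem:count} with $Q=A$ and $Q'=K$.
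\end{proof}

\begin{corollary}
Fix $\rho$ with $1/(k+1)<\rho<1/k$. The least buffer size that suffices for all networks and all $(\rho,\sigma)$-bounded inputs is $\Theta(D^{1/k}+\sigma)$, both online and offline.
\end{corollary}
\begin{proof}
For the upper bound, take $\eps=1-k\rho$. A single burst forces size $\sigma$, which gives the lower bound when $D<2^k$. For $D\ge2^k$, also apply Theorem~\ref{thm:lower} with $m=\lfloor D^{1/k}\rfloor-1\ge D^{1/k}/3$.
\end{proof}

\subsection{Decentralized versions of \PARK}

Only the services require coordination, since the batches of a packet are determined by its injection time. We call an algorithm \emph{silent} if each edge acts using only a common clock and the headers of the packets in its own buffer. A header holds the route, the injection time, and the state of the packet in its current service.

\begin{theorem}\label{thm:line}
On the line, for $\rho\le(1-\eps)/k$, a deterministic silent algorithm delivers all packets using buffers of size $O((kD^{1/k}+\sigma)/\eps)$.
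\end{theorem}
\begin{proof}
Let $\tau=1$ and $A=\lceil3/\eps\rceil$. When the service of a $j$-batch begins, its packets become \emph{active}, and they remain so until they are parked or delivered. A packet is \emph{long} while it has more than $L_j$ edges left. In each step of lane $j$, every edge first parks as many of its long active packets as it can, subject to a total of $A$ for this service. It then forwards an active packet if it has one, preferring a packet in transit.

At most one packet arrives at an edge per step. Hence, a packet in transit never waits, and we can take $Q=A$ and $Q'=1$ in Lemma~\ref{lem:count}. It remains to show that the rule finishes in time.

We claim that no packet $p$ crosses $2L_j$ edges under this rule. Otherwise, $p$ is long at each of the first $L_j$ edges that it crosses, so each of these edges has parked $A$ long packets of the batch. On a line, the routes of all these packets contain the last of the $L_j$ edges. So does the route of $p$. The batch then has congestion at least $AL_j+1>w_j$, contradicting~\eqref{eq:batch}.

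An active packet waits in its initial buffer only while other packets of the batch are forwarded from there. By~\eqref{eq:batch}, the service therefore takes at most $(1-\eps)w_j+L_j+2L_j\le w_j$ steps of lane $j$.
\end{proof}

For general networks, we use random initial delays as in~\cite{LMR,AAFLLK}. We then remove the randomness in the LOCAL model, following the approach of~\cite{GHK}. Let $N\ge2$ be a known upper bound on $D$, $\sigma$, and the numbers of nodes and edges. In the LOCAL model, nodes have distinct identifiers of $O(\log N)$ bits. In each step, neighbors in the underlying undirected graph may exchange control messages of any size, separately from the packets.

We need the following consequence of~\cite{GKM,RG}. Suppose that a deterministic procedure visits the nodes in an arbitrary order and computes the output of each node from the inputs and earlier outputs within distance $r$. Then its outputs for some order can be computed deterministically in $r\log^{O(1)}N$ steps of the LOCAL model.

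\begin{theorem}\label{thm:local}
For $\rho\le(1-\eps)/k$, the following hold in every network.
\begin{enumerate}
\item[(a)] For $0<\delta<1$, a randomized silent algorithm uses buffers of size $O_\eps(kD^{1/k}\log(2D/\delta)+\sigma)$ and delivers each packet with probability at least $1-\delta$.
\item[(b)] A deterministic algorithm in the LOCAL model uses buffers of size $O_\eps(kD^{1/k}\log^{O(1)}N+\sigma)$ and delivers all packets.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A=\lceil6/\eps\rceil$. Divide the service of a $j$-batch into $AL_j$ \emph{blocks}, numbered from $0$, each with $\tau$ steps of lane $j$. At the start of the service, each packet chooses $v$ uniformly from $\{L_j,\dots,(A-1)L_j-1\}$. If it has more than $L_j$ edges left, it also chooses its parking buffer uniformly among its next $L_j$ edges. All choices are independent. The packet plans to make its hops in the blocks $v,v+1,\dots$, one per block. All these blocks lie within the service.

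By~\eqref{eq:batch}, the expected number of hops planned for a given edge and block is at most
\[
\frac{(1-\eps)A+1}{A-2}\,\tau\le(1-\eps/2)\tau.
\]
The expected number of packets choosing a given parking buffer is at most $A\tau$. By~\eqref{eq:chernoff}, the first number reaches $\tau$ with probability at most $q=\exp(-\eps^2\tau/8)$, and the second reaches $2A\tau$ with probability at most $q$.

In each service, an edge accepts at most $\tau$ packets for each block and at most $2A\tau$ packets for parking. It discards any others immediately. The packets accepted for a block are present when the block begins, so they can all be forwarded during it. A packet in transit is due in the current block or the next. The count in Lemma~\ref{lem:count}, with $Q=2A\tau$ and $Q'=2\tau$, gives buffers of size $O((k\tau D^{1/k}+\sigma)/\eps)$.

For (a), fix a packet $p$, and condition on the state at the start of one of its services and on its own choices. The estimates above apply to the other packets. Thus, each planned hop or parking of $p$ causes it to be discarded with probability at most $q$. Over all its services, $p$ plans at most $D$ hops and at most $h-1\le D$ parkings. It is lost with probability at most $2Dq$, so $\tau=\lceil8\eps^{-2}\ln(2D/\delta)\rceil$ suffices.

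For (b), note that a service has at most $N(AL_j+1)=O(AN^2)$ limits that might be exceeded. For a suitable $\tau=O_\eps(\log N)$, and for any larger $\tau$, the expected number of limits exceeded by the plans is less than $1$. Visit the nodes in any order, and let each fix the choices of the packets that it holds so that this conditional expectation does not increase. In the end, no limit is exceeded.

The choices at a node affect only edges within distance $L_j$, and the plans for those edges depend only on packets within distance $2L_j$. By the result quoted above, the choices can thus be computed in $L_j\log^{O(1)}N$ steps. The packets of the batch do not move during the first $L_j$ blocks, which last at least $\tau L_j$ steps. A suitable $\tau=O_\eps(\log^{O(1)}N)$ therefore leaves enough time for this computation.
\end{proof}

\section{The Algorithm \CREEP}

\PARK reserves room for every level in every buffer. To get below logarithmic space, the levels have to share it. We achieve this by never letting a packet stop for long. A waiting packet creeps forward, which gives us regular opportunities to redistribute the packets of all levels together. It is then enough to control the load averaged over short stretches of each route.

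In this section, $D\ge2$, $B\ge16$ is any integer, and
\[
k=\lceil\log_BD\rceil,\qquad \mu=kB^2,\qquad s=k^2B,\qquad R=k\mu=Bs.
\]
Time is divided into \emph{frames} $f=0,1,\dots$, whose length we fix later. We first compute an approximate position $z_p(f)$ for each packet $p$ at the start of each frame $f$. The edges of a route have positions $0,1,\dots$. We say that $p$ \emph{has $e$ in} an interval $I$ if the edge $e$ occurs on the route of $p$ at a position in $I$.

\begin{lemma}\label{lem:plan}
Suppose that each packet $p$ is revealed at the start of a frame $a_p$, and that the packets revealed in any one frame have congestion at most $\mu$. We can choose integers $z_p(f)$ for $f\ge a_p$, with $z_p(a_p)=0$ and with $z_p(f+1)$ determined at the start of frame $f$, such that for all frames $f$ and edges $e$:
\begin{enumerate}
\item[(i)] $s\le z_p(f+1)-z_p(f)\le R+s$ whenever $a_p\le f$.
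\item[(ii)] At most $40R$ packets with $a_p<f$ have $e$ in $[z_p(f),z_p(f)+2s)$.
\item[(iii)] At most $48R$ packets with $a_p\le f$ have $e$ in $[z_p(f),z_p(f+1)+s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each packet advances by $s$ positions per frame. In addition, it makes one \emph{run} at speed $R$ for each level $j=0,\dots,k-1$.

The packets with $a_p\in[iB^j,(i+1)B^j)$ form a \emph{$j$-group}. This group has congestion at most $\mu B^j$, and we define its \emph{starting frame} as
\[
(i+1)B^j-1+2\sum_{n=0}^{j-1}B^n.
\]
Let $\theta_{p,j}$ be the starting frame of the $j$-group of $p$. Then
\begin{equation}\label{eq:theta}
\theta_{p,0}=a_p,\qquad a_p\le\theta_{p,j}\le a_p+3B^j,\qquad \theta_{p,j+1}\ge\theta_{p,j}+2B^j.
\end{equation}
At the start of frame $\theta_{p,j}$, the whole group is known. We then choose a length $u_{p,j}\in\{1,\dots,RB^j\}$ and a delay $v_{p,j}\in\{0,\dots,RB^j-1\}$ for each of its packets. Define
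\begin{align*}
x_{p,j}(f)&=R(f-\theta_{p,j})-v_{p,j},\\
r_{p,j}(f)&=\min\{u_{p,j},\max\{0,x_{p,j}(f)\}\},\\
z_p(f)&=s(f-a_p)+\sum_{j=0}^{k-1}r_{p,j}(f).
\end{align*}
We have $r_{p,j}(f)=0$ for $f\le\theta_{p,j}$, so $z_p(f+1)$ is determined in time. We also have $r_{p,j}(f)=u_{p,j}$ for $f\ge\theta_{p,j}+2B^j$. By~\eqref{eq:theta}, the runs of a packet thus take place one after another, in disjoint sets of frames. This proves~(i).

\emph{Choosing the runs.} Fix a $j$-group with starting frame $\theta$. For its packets, the values
\[
y_{p,j}(f)=s(f-a_p)+\sum_{n<j}u_{p,n}
\]
are already determined. For each edge $e$ and each $f\in[\theta,\theta+D)$, define two counts:
\begin{itemize}
\item $X(e,f)$ is the number of packets $p$ of the group that have $e$ in $y_{p,j}(f)+u_{p,j}+[0,2s)$ or in $y_{p,j}(f)+x_{p,j}(f)+[0,2s)$.
\item $Y(e,f)$ is the number that have $e$ in $y_{p,j}(f)+x_{p,j}(f)+[0,R+2s)$.
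\end{itemize}
If the lengths and delays are chosen independently and uniformly, then
\[
\mathbb E X(e,f)\le\mu B^j\cdot\frac{4s}{RB^j}=4kB
\qquad\text{and}\qquad
\mathbb E Y(e,f)\le\mu B^j\cdot\frac{R+2s}{RB^j}\le2\mu.
\]
By~\eqref{eq:chernoff}, each of the events $X(e,f)>8kB$ and $Y(e,f)>4\mu$ has probability at most $\exp(-kB)$. An event involves at most $\mu B^j$ packets, and a packet is involved in at most $2D^2\le2B^{2k}$ events. We can therefore take $\Delta=2kB^{3k+1}$. Since $B\ge16$, we have $3\Delta\le(6B^4)^k\le\exp(kB)$. By the Local Lemma, there is a choice with
\begin{equation}\label{eq:XY}
X(e,f)\le8kB\quad\text{and}\quad Y(e,f)\le4\mu\qquad\text{for all $e$ and all } f\in[\theta,\theta+D).
\end{equation}
We make such a choice for every group.

\emph{Proof of (ii).} Let $p$ be counted in (ii). Then $f-a_p\le z_p(f)<D$. Since $f>a_p$, we have $r_{p,0}(f)>0$. Let $j$ be the largest level with $r_{p,j}(f)>0$. Then $\theta_{p,j}<f<\theta_{p,j}+D$ and $z_p(f)=y_{p,j}(f)+r_{p,j}(f)$, where $r_{p,j}(f)$ equals $u_{p,j}$ or $x_{p,j}(f)$. Hence, $p$ contributes to $X(e,f)$ for its $j$-group.

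We claim that $f-a_p\le4B^{j+1}$. For $j=k-1$, this holds because $D\le B^k$. For $j<k-1$, we have $r_{p,j+1}(f)=0$, so $f<\theta_{p,j+1}+B^{j+1}\le a_p+4B^{j+1}$ by~\eqref{eq:theta}. Thus, for each $j$, at most $4B+1\le5B$ groups are relevant. By~\eqref{eq:XY}, the total is at most $k\cdot5B\cdot8kB=40R$.

\emph{Proof of (iii).} Let $p$ be counted in (iii). Again, $f-a_p<D$. If $z_p(f+1)=z_p(f)+s$, then $f>a_p$, since the first run begins in frame $a_p$. In this case, $p$ is counted in (ii).

Otherwise, $r_{p,j}(f+1)>r_{p,j}(f)$ for some $j$. Then $\theta_{p,j}\le f<\theta_{p,j}+2B^j$ and
\[
x_{p,j}(f)\le r_{p,j}(f)<r_{p,j}(f+1)\le x_{p,j}(f)+R.
\]
The earlier runs of $p$ are complete at the start of frame $f$, and the later ones have not begun by its end. Consequently,
\[
[z_p(f),z_p(f+1)+s)\subseteq y_{p,j}(f)+x_{p,j}(f)+[0,R+2s),
\]
and $p$ contributes to $Y(e,f)$ for its $j$-group. The starting frames of the $j$-groups are $B^j$ apart, so at most two groups are relevant for each $j$. The total is at most $40R+k\cdot2\cdot4\mu=48R$.
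\end{proof}

A frame will be too long for new packets to wait at their sources until it ends. \CREEP therefore spends half of the bandwidth on keeping the new packets spread out, and the other half on following the positions from Lemma~\ref{lem:plan}.

\begin{lemma}\label{lem:creep}
There is an absolute constant $\gamma$ such that, for $\sigma\le B^2/2$ and $\rho\le1/(4\gamma k)$, a deterministic online algorithm delivers all packets in every network using buffers of size $\gamma B^2$.
\end{lemma}
\begin{proof}
Let $K=K(1)$ be the constant from Lemma~\ref{lem:static}, and let $\gamma=2K+96$. A \emph{slot} consists of $2\gamma\mu$ steps, and a frame consists of $k$ slots, that is, $2\gamma R$ steps. The packets injected in one slot have congestion at most $2\gamma\mu\rho+\sigma\le B^2$. Those injected in one frame thus have congestion at most $\mu$. A packet is \emph{young} in the frame of its injection and \emph{old} afterwards. \CREEP moves young packets in even steps and old packets in odd steps.

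\emph{Young packets.} In each slot, consider the young packets injected in earlier slots. Those with at most $\mu$ edges left are delivered. Each of the others moves to the buffer of one of its next $\mu$ edges, chosen by Lemma~\ref{lem:spread} so that no buffer is chosen twice. By Lemma~\ref{lem:static}, this takes at most $(2+K)\mu\le\gamma\mu$ even steps, which fits in the slot. At the end of a slot, a buffer holds at most $B^2+1$ young packets. During a slot, it therefore holds at most $2(B^2+1)+K$.

\emph{Old packets.} When a packet becomes old, we reveal it, with the remaining part of its route, to the procedure of Lemma~\ref{lem:plan}. We maintain the following invariant: at the start of frame $f$, every undelivered old packet $p$ is waiting for an edge whose position is in $[z_p(f),z_p(f)+s)$. This holds when $f=a_p$.

In frame $f$, we deliver $p$ if its revealed route has fewer than $z_p(f+1)+s$ edges. Otherwise, we give $p$ the list of the $s$ edges at the positions $[z_p(f+1),z_p(f+1)+s)$. By~(ii), applied to $f+1$, no edge is on more than $40R$ lists. Lemma~\ref{lem:spread} thus assigns target buffers with at most $40R/s=40B$ packets each.

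By~(i) and the invariant, each packet has to move forward by at most $R+2s\le2R$ edges. By~(iii), these moves have congestion at most $48R$. Lemma~\ref{lem:static} carries them out in at most $96R+2KR=\gamma R$ odd steps, which fits in the frame and restores the invariant. Since $z_p$ is strictly increasing, every packet is eventually delivered.

At the start of a frame, a buffer holds at most $40B+B^2+1$ old packets. During the frame, it holds at most $40B+K$ more. Including the young packets, its load is at most $3B^2+80B+2K+3\le\gamma B^2$.
\end{proof}

\begin{theorem}\label{thm:creep}
There are absolute constants $c_1,c_2>0$ such that the following hold for every integer $b$ with $c_1\sigma\le b\le D$.
\begin{enumerate}
\item[(a)] If $\rho\le c_2\log b/\log D$, then \CREEP delivers all packets in every network using buffers of size~$b$.
\item[(b)] If $\rho>2\log(b+1)/\log D$, then buffers of size $b$ do not suffice, even offline and on a line.
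\end{enumerate}
\end{theorem}
\begin{proof}
For (a), let $c_1=256\gamma$ and $B=\lfloor\sqrt{b/\gamma}\rfloor$. Then $16\le B\le D$, $\sigma\le B^2/2$, and $\log B=\Omega(\log b)$. Hence, $k=O(\log D/\log b)$, and Lemma~\ref{lem:creep} applies if $c_2$ is small enough.

For (b), let $m=b$ and $k=\lfloor\log D/\log(b+1)\rfloor$. Then $(k+1)\rho>2$, which also implies $k\ge1$. Thus, $b<m((k+1)\rho-1)$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Open Problem}\label{sec:open}

What is the optimal buffer size in general networks at rate exactly $1/k$? For fixed $k\ge2$ and constant $\sigma$, our results place it between $\Omega(D^{1/k})$ and $O(D^{1/(k-1)})$. On a line with $O(D)$ nodes, the algorithm of~\cite{MPR} achieves $O(D^{1/k})$. \PARK needs a little spare bandwidth in each lane, because a service takes time to start up and to drain. We do not know whether this overhead can be avoided when the routes are arbitrary.

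\end{document}
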